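\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\I}{\mathbf{i}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\scP}{\mathcal{P}}
\newcommand{\scW}{\mathcal{W}}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title{The Data Needed for Complete Elicitation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal pays an analyst according to his report and a few trusted observations. How many observations does she need to elicit his entire belief about the parameter of a statistical model? No finite number is enough if the model contains an infinite submodel equivalent to one with finitely many outcomes. We prove two converses. For compact models of Pearson type, a class that contains most classical families, this is the only obstacle: in its absence, a fixed number of observations elicits every belief exactly. For an arbitrary analytic model with $d$ parameters, and beliefs that concentrate near a generic parameter value, either $d$ observations are enough or no number is. The bound $d$ is sharp, and we determine which features of the parameter fall on each side. The same theorems describe when repeated measurements identify an unrestricted mixing distribution.
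\end{abstract}

\section{Introduction}

Suppose a regulator commissions a study from a firm that she cannot monitor. She wants the firm's entire posterior distribution, including its spread and its tails. She can draw a few observations of her own and tie the firm's fee to them. How many does she need?

Azrieli, Chambers, Healy and Lambert (2025) formulate this problem, and their examples point in opposite directions. If a clinical trial records success or failure, then $n$ patients elicit $n$ moments of the firm's belief and nothing more. If it records a Poisson count, one patient elicits everything. Now let the trial record a response that follows a Student distribution with unknown location, scale and degrees of freedom. One patient is not enough, and we know of no earlier result that says whether a finite number is. We will see that seven patients suffice, however complicated the belief may be.

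The trouble with the success--failure trial is that its outcome distributions span a finite-dimensional space. Call a set of parameter values with this property \emph{categorical}. On such a set, finitely many observations test only finitely many moments of a belief. An infinite categorical set therefore rules out complete elicitation. The subject of this paper is the converse.

Our first result is exact and global. It concerns models with a compact parameter space whose density or generating function is a product of powers of polynomials and the exponential of a rational function. For these models, finitely many observations elicit the full belief if, and only if, there is no infinite categorical set. In particular, whenever finite mixtures of the model are identifiable, a fixed number of repeated observations identifies all mixtures.

Our second result covers every model that depends analytically on $d$ parameters. At this level of generality the exact statement is false, as we show by example. It becomes true, with a sharp bound, for an analyst who has run a large study and holds a concentrated belief. Outside a null set, the parameter space splits canonically into categorical submodels of some codimension $\kappa\le d$. The belief about any quantity that is constant on these submodels can be elicited with $\kappa$ observations, up to an error that is negligible relative to the analyst's own uncertainty. For any other quantity, no finite number of observations achieves this. Thus the number of observations required is either infinite or at most the number of parameters. It does not grow with the size of the analyst's study.

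Section~\ref{sec:model} sets up the model. Section~\ref{sec:complete} gives the exact result and Section~\ref{sec:local} the result for analytic models, each followed by examples. The proofs are in the appendices.

\subsection*{Related Literature}

Azrieli et al.\ (2025) show that the principal can elicit the distribution of her data that the analyst's belief induces, and nothing else. On complete elicitation, they treat several examples and settle the case of experiments with finitely many outcomes. Casalaina-Martin et al.\ (2017) also score reports against several observations, but their aim is to elicit a property of one distribution with a short report.

Complete elicitation is equivalent to the identifiability of an unrestricted mixing distribution from groups of conditionally independent observations. For groups of size one, the problem goes back to Teicher (1960, 1961). The known positive results mostly rest on translation structure or on exponential families (Barndorff-Nielsen, 1965). In econometrics, injectivity conditions of this kind are usually assumed, as in Hu and Schennach (2008). For larger groups, Vandermeulen and Scott (2019) show that $2k-1$ observations identify a mixture with $k$ components, and Wei and Nguyen (2022) develop a theory for general parametric kernels. Those two papers concern finite mixtures, and their general bounds depend on the number of components. Here the beliefs are unrestricted.

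The closest work is Le, Bariletto, Rinaldo and Ho (2026). They show that a differential or difference-differential equation in the parameter destroys the identifiability of infinite mixtures, and that many standard families satisfy such an equation. Ho and Nguyen (2016) had shown that differential equations of this kind slow down the estimation of finite mixtures. Nguyen and Nguyen (2026) characterize the parameter sets on which one Gaussian observation is enough. We show when replication removes these barriers. Unless an analytic model is swept out by categorical curves, the likelihood of $d$ observations satisfies no linear differential equation at all. For models of Pearson type with no infinite categorical set, replication removes every barrier to identification.

The proofs borrow ideas from approximation theory, additive combinatorics and the algebraic theory of differential equations. We indicate the sources where they are used.

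\section{Model}
\label{sec:model}

We adopt the framework of Azrieli et al.\ (2025). An experiment $(Y,\pi)$ assigns to each parameter value $\theta\in\Theta\subseteq\R^d$ a distribution $\pi(\cdot|\theta)$ on a standard Borel space $Y$. It is \emph{identified} if these distributions are distinct. A risk-neutral analyst holds a belief $p\in\Delta(\Theta)$ and reports a belief $q$. The principal then draws $n$ observations, independent given $\theta$, and pays him an amount that depends on $q$ and on the observations.

Call $p$ and $q$ \emph{$n$-indistinguishable} if
\[
\int \pi(\cdot|\theta)^{\otimes n}\,p(\de\theta)=\int \pi(\cdot|\theta)^{\otimes n}\,q(\de\theta).
\]
By Theorem 1 of Azrieli et al., there is a payment scheme under which the optimal reports are exactly the beliefs $n$-indistinguishable from the truth, and no scheme can separate such beliefs. We therefore say that $n$ observations \emph{elicit the full belief} if distinct beliefs are never $n$-indistinguishable.

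Let $V$ be the linear span of the functions $\theta\mapsto\pi(E|\theta)$, for measurable $E\subseteq Y$. Let $V^n$ be the span of the products of $n$ elements of $V$, with $V^0$ the constants. Since $1\in V$, these spaces increase with $n$. Two beliefs are $n$-indistinguishable exactly when their difference annihilates $V^n$. By the Jordan decomposition, $n$ observations elicit the full belief if, and only if, no nonzero finite signed measure annihilates $V^n$.

\begin{definition}
The \emph{rank} of a set $C\subseteq\Theta$ is the dimension of the span of $\{\pi(\cdot|\theta):\theta\in C\}$, or equivalently of the restriction of $V$ to $C$. The set is \emph{categorical} if its rank is finite.
\end{definition}

On a categorical set, finitely many events span $V$. The principal then loses no elicitable information by recording only which of these events occur, which is an experiment with finitely many outcomes.

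We use two elementary facts. First, if $C$ has rank $m$, then $V^n$ has dimension at most $m^n$ on $C$. So any $m^n+1$ points of $C$ carry two $n$-indistinguishable beliefs with disjoint supports. Second, if the experiment is identified, then $V$ separates points, and $V^n$ interpolates arbitrary values on any $n+1$ points.

\section{Complete Elicitation}
\label{sec:complete}

In this section $\Theta$ is a compact semialgebraic set, such as a box.

To treat continuous and discrete outcomes together, we work with transforms. A bounded real function $F(t,\theta)$, defined for $t$ in a neighborhood of $0\in\R^{d'}$, is a \emph{transform} of the experiment if
\begin{enumerate}[(T1)]
\item every finite signed measure that annihilates $V$ annihilates each $F(t,\cdot)$; and
\item every linear relation among finitely many of the functions $F(\cdot,\theta)$ also holds among the corresponding distributions $\pi(\cdot|\theta)$.
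\end{enumerate}
Moment generating functions and probability generating functions are transforms when they are bounded near the base point. So is $f(y_0+t|\theta)$, when the density $f$ is jointly continuous and is analytic in $y$ on a connected open outcome space.

\begin{definition}
An experiment is \emph{of Pearson type} if it has a transform
\begin{equation}
\label{eq:pearson}
F(t,\theta)=c(\theta)\,\exp\Big(\frac{A(t,\theta)}{B_0(t,\theta)}\Big)\prod_{l=1}^L B_l(t,\theta)^{a_l(\theta)},
\end{equation}
where $c>0$ and $A,B_0,\dots,B_L$ are polynomials in $t$ with $A(0,\theta)=0$ and $B_l(0,\theta)=1$. The function $c$, the exponents and the coefficients of the polynomials are real-analytic on a neighborhood of $\Theta$. Exponents and coefficients may take complex values.
\end{definition}

The name reflects that, as in Pearson's system, the logarithmic derivative of $F$ is rational. Through their densities, the class includes the multivariate normal and Student families and the gamma, beta, Dirichlet, $F$ and inverse Gaussian families. Through their generating functions, it includes the Bernoulli, Poisson, negative binomial and noncentral chi-squared families. The polynomials $B_l$ may move with $\theta$, so the class is much larger than its intersection with the exponential families.

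\begin{theorem}
\label{thm:complete}
For an identified experiment of Pearson type, the following statements are equivalent:
\begin{enumerate}[(i)]
\item Some finite number of observations elicits the full belief.
\item Some finite number of observations distinguishes all finitely supported beliefs from one another.
\item Every categorical subset of $\Theta$ is finite.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:complete}. The Stone--Weierstrass theorem makes $\bigcup_nV^n$ dense, and the difficulty is to stop at a finite $n$. To do so, we encode a sample $(t_1,\dots,t_n)$ by the polynomial $\prod_j(1-t_jz)$. As a function of this polynomial, the likelihood is constant along a subspace that depends on $\theta$. Differentiation then extracts moments of $\theta$ of every order from a sample of fixed size. These moments carry weights that change with the order, and an approximation argument removes the weights.

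In the simplest case the proof gives a small explicit bound.

\begin{proposition}
\label{prop:count}
Consider an identified experiment of Pearson type with $t$ scalar. Suppose that, for every $\theta$, the differential $\partial_t\log F(t,\theta)\de t$ has at most $r\geq1$ poles on the Riemann sphere, counted with multiplicity, and no simple pole whose residue is a positive integer. Then $2r-1$ observations elicit the full belief.
\end{proposition}

\begin{example}[Student model]
Let $f(y|\theta)$ be the Student density with unknown location, scale and degrees of freedom $\nu$. One observation is not enough when $\Theta$ has an interior (Le et al., 2026). The function $F(t,\theta)=e^tf(t|\theta)$ is a transform of the form \eqref{eq:pearson}. Its logarithmic differential has a double pole at infinity and two simple poles with residue $-(\nu+1)/2$. By Proposition~\ref{prop:count}, \emph{seven observations elicit the full belief.}

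Finite mixtures of multivariate Student distributions are identifiable (Holzmann, Munk and Gneiting, 2006). By Theorem~\ref{thm:complete}, finitely many observations are therefore enough in every dimension.
\end{example}

\begin{example}[Gaussian linear model]
Let $y=\beta_0+\beta\cdot x+\sigma\epsilon$ with $\epsilon$ standard normal. Suppose that $\Theta$ and the support of the covariates have nonempty interiors. Here the exact number can be found directly: \emph{two observations are necessary and sufficient.}

For every $x$, the density satisfies the heat equation $\partial_{\sigma^2}f=\frac12\partial_{\beta_0}^2f$. As in Le et al.\ (2026), take a smooth bump function $\varphi$ inside $\Theta$. The nonzero measure with density $\partial_{\sigma^2}\varphi+\frac12\partial_{\beta_0}^2\varphi$ then annihilates $V$.\footnote{This corrects Example 6 of Azrieli et al.\ (2025), according to which one observation suffices. That example appeals to Bruni and Koch (1985) for the identifiability of compactly supported Gaussian mixtures, which fails in general; see Nguyen and Nguyen (2026).}

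With two observations, the conditional characteristic function reveals the mean of
\[
\exp\big(\I(t_1+t_2)\beta_0+\I(t_1x_1+t_2x_2)\cdot\beta-(t_1^2+t_2^2)\sigma^2/2\big).
\]
The vectors $(t_1+t_2,\ t_1x_1+t_2x_2,\ t_1^2+t_2^2)$ cover an open set. The Fourier--Laplace transform of the belief is entire, so these means determine the belief.
\end{example}

Some restriction on the form of the likelihood is needed in Theorem~\ref{thm:complete}. Analyticity alone does not suffice.

\begin{example}[A lacunary model]
\label{ex:lacunary}
Let $Y=(0,1)$, $\Theta=[1/4,1/2]$, and
\[
f(y|\theta)=\frac1{Z(\theta)}\sum_{j\ge0}(\theta y)^{2^j},
\]
where $Z$ is the normalizing constant. In a linear relation among these densities, the largest $\theta$ would dominate the high-order coefficients. So the densities are linearly independent, and all categorical sets are finite.

On the other hand, $Z^nV^n$ lies in the closed span of the monomials $\theta^\lambda$ for which $\lambda$ is a sum of $n$ powers of two. These exponents satisfy $\sum1/\lambda<\infty$. By M\"untz's theorem, in the form given by Clarkson and Erd\H{o}s (1943), their span is not dense in $C(\Theta)$. No finite number of observations elicits the full belief.
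\end{example}

\section{Elicitation from a Well-Informed Analyst}
\label{sec:local}

Now let $\Theta\subseteq\R^d$ be open and connected. Call the experiment \emph{analytic} if $\theta\mapsto\pi(E|\theta)$ is real-analytic for every event $E$. The outcome space is arbitrary and may include covariates.

After a large study, the analyst's belief is concentrated at a small scale $\varepsilon$. Locating the belief to within $\varepsilon$ amounts to eliciting a point estimate. To learn its spread and shape, the principal needs an error much smaller than $\varepsilon$. Write $\mathrm W$ for the Wasserstein distance of order one, and $\gamma_*p$ for the distribution of $\gamma(\theta)$ under $p$.

\begin{definition}
Let $\gamma$ be a continuously differentiable vector-valued function on $\Theta$. The belief about $\gamma$ is \emph{locally elicitable at $\theta_0$ with $n$ observations} if
\[
\sup\,\mathrm W(\gamma_*p,\gamma_*q)=o(\varepsilon)\qquad\text{as }\varepsilon\to0,
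\]
where the supremum is over the $n$-indistinguishable pairs $p,q$ supported within distance $\varepsilon$ of $\theta_0$. For $\gamma(\theta)=\theta$, we speak of the full belief.
\end{definition}

Recall that a foliation of codimension $\kappa$ is a partition into connected submanifolds, called leaves, that looks locally like a family of parallel planes of dimension $d-\kappa$. When $\kappa=d$, the leaves are points.

\begin{theorem}
\label{thm:local}
For every analytic experiment there are an integer $\kappa\in\{0,\dots,d\}$, an open set $\Theta^\circ\subseteq\Theta$ of full Lebesgue measure, and an analytic foliation of $\Theta^\circ$ of codimension $\kappa$ with the following properties, where $T_{\theta}$ denotes the tangent space to the leaf through $\theta$:
\begin{enumerate}[(i)]
\item Every leaf is categorical.
\item At almost every $\theta_0$, the belief about any $\gamma$ whose derivative at $\theta_0$ vanishes on $T_{\theta_0}$ is locally elicitable with $\kappa$ observations.
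\item At every $\theta_0\in\Theta^\circ$, the belief about any other $\gamma$ is not locally elicitable with any finite number of observations.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:local}. At a generic point, the space of Taylor polynomials of order $k$ of the functions in $V^n$ has dimension of order $k^{e_n}$, for some integer $e_n\le d$. We show that once an extra observation fails to raise $e_n$, no later observation raises it. So the limit $\kappa$ is reached by $n=\kappa$. We then show that if $\kappa<d$, the likelihood satisfies ordinary differential equations in the $d-\kappa$ remaining directions. These equations produce the categorical leaves.

Say that $V^n$ \emph{satisfies a differential equation} if a nonzero linear differential operator with analytic coefficients annihilates it. Say that $V^n$ is \emph{free at $\theta_0$} if, for every $k$, every polynomial of degree at most $k$ is the Taylor polynomial of order $k$ at $\theta_0$ of a function in $V^n$.

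\begin{corollary}
\label{cor:dichotomy}
For every analytic experiment, exactly one of the following holds:
\begin{enumerate}[(a)]
\item $\kappa=d$. At almost every point, $V^d$ is free and $d$ observations locally elicit the full belief. The least number of observations that does so almost everywhere is the least $n$ for which $V^n$ satisfies no differential equation.
\item $\kappa<d$. A regular categorical curve passes through almost every point. No finite number of observations elicits the full belief, either exactly or locally at such a point.
\end{enumerate}
In particular, (a) holds whenever finite mixtures of the model are identifiable.
\end{corollary}

The definition confines the truth and the report to a small ball. With a few more observations this restriction can be dropped, and the error is smaller than every power of the scale.

\begin{corollary}
\label{cor:global}
Suppose the experiment is analytic and identified, with $\kappa=d$. Let $\Theta_c\subset\Theta$ be compact. For almost every $\theta_0$, every smooth $\varphi:\Theta\to\R$ and every integer $k\ge1$, there is a constant $C$ such that
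\[
\big|\E_p[\varphi(\theta)]-\E_q[\varphi(\theta)]\big|\le C\,\E_p\big[|\theta-\theta_0|^{2k}\big]
\]
for all $(2d+2)$-indistinguishable $p,q\in\Delta(\Theta_c)$.
\end{corollary}

For instance, suppose the analyst's posterior after $N$ observations satisfies the usual bounds $\E_p|\theta-\theta_0|^{2k}=O(N^{-k})$. With $2d+2$ trusted observations, every optimal report then gives each posterior moment with an error smaller than any power of $1/N$.

\begin{example}[The bound $d$ is sharp]
Let $f(y|\theta)=\exp(\theta_1y+\dots+\theta_dy^d)/Z(\theta)$ on $[0,1]$. These densities are linearly independent, as one sees by extending them to the real line and letting $y\to\infty$. So $\kappa=d$. If $n<d$, the power sums $\sum_jy_j,\dots,\sum_jy_j^d$ of $n$ variables satisfy a polynomial relation $\Pi=0$. Then $\Pi(\partial_\theta)(Z^nv)=0$ for all $v\in V^n$. \emph{Exactly $d$ observations are needed.}
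\end{example}

\begin{example}[Responders and nonresponders]
A fraction $w$ of patients respond to a drug, and the outcome has distribution $(1-w)N(m_1,1)+wN(m_2,1)$, with $m_1<m_2$ and $0<w<1$. The segments along which only $w$ varies are categorical. Since normal densities are linearly independent, a categorical set meets only finitely many of these segments. So the leaves run along the segments, and $\kappa=2$. \emph{At almost every point, two patients locally elicit the joint belief about $(m_1,m_2)$, while no number of patients locally elicits the belief about $w$.}
\end{example}

\subsection{Discussion}

\subsubsection{On Mixtures and Short Panels}

Read $p$ as the distribution of an unobserved individual effect, and $n$ as the number of independent measurements per individual. Theorem~\ref{thm:complete} then gives a necessary and sufficient condition, for models of Pearson type, for some panel of fixed length to identify this distribution nonparametrically.

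Corollary~\ref{cor:dichotomy} implies that in case (a), at almost every parameter value, the derivatives of all orders of the likelihood of $d$ observations are linearly independent. For identically distributed observations, this is the kind of rank condition that Bonhomme, Jochmans and Weidner (2024) assume in order to construct moments that are orthogonal to higher order.

\subsubsection{On the Scope of the Results}

The number of observations supplied by the proof of Theorem~\ref{thm:complete} depends on the model, and we do not claim that it is optimal. Theorem~\ref{thm:local} has a sharp bound, but it is local and excludes a null set of parameter values. Example~\ref{ex:lacunary} shows that it cannot be made exact for all analytic models. Neither theorem bounds the payments needed to give incentives of a prescribed strength.

\appendix

\section{Proofs of Section~\ref{sec:complete}}
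\label{app:complete}

Theorem~\ref{thm:complete} follows from three lemmas. The first removes weights from moments, the second produces the weighted moments, and the third uses them to shrink the support of an annihilating measure. Measures are finite and signed unless stated otherwise.

\subsection{An Approximation Lemma}

The proof of this lemma uses incomplete polynomials in the sense of Lorentz (1977).

\begin{lemma}
\label{lem:approx}
Let $\chi(x,j)$ be a real polynomial on $\R^N\times\R$, let $u_k(x)=\prod_{j=0}^{k-1}\chi(x,j)$, and let $\eta>0$. Let $\nu$ be a compactly supported measure concentrated on the set where no $u_k$ vanishes. If $\int u_k\varphi\de\nu=0$ for all large $k$ and all polynomials $\varphi$ of degree at most $\eta k$, then $\nu=0$.
\end{lemma}

\begin{proof}
Suppose the support $\Sigma$ of $\nu$ is nonempty. Expand $\chi$ in powers of $j$ and delete the coefficients that vanish identically on $\Sigma$. Let $h(x)j^\ell$ be the leading term that remains. Rescale $\chi$ so that $\max_\Sigma|h|=1$. For $j\ge1$ we have $\chi(x,j)=j^\ell(h(x)+g_j(x))$, where $g_j=O(1/j)$ uniformly on bounded subsets of $\C^N$.

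Fix an open ball of $\C^N$ that contains $\Sigma$, and let $\Omega$ be its intersection with $\{|h|>1/8\}$. Choose $j_0\ge1$ so that $|g_j/h|\le1/2$ on $\Omega$ for $j\ge j_0$. Put
\[
U_k=\prod_{j=j_0}^{j_0+2k-1}(h+g_j).
\]
Then $u_{j_0+2k}$ is a nonzero constant multiple of $u_{j_0}U_k$. On $\Omega$ we have $U_k=h^{2k}b_k$, where $b_k$ and $1/b_k$ are holomorphic and $O(k^C)$ for some constant $C$.

Let $\Sigma_1=\Sigma\cap\{|h|\ge1/4\}$. Take a smooth function $\zeta$ with compact support in $\Omega\cap\R^N$ that equals one on $\Sigma_1$. By Cauchy's estimates, the derivatives of $\zeta/b_k$ of any fixed order are $O(k^C)$. Jackson's theorem states that polynomials of degree $m$ approximate a compactly supported $C^s$ function on a fixed compact set to within $O(m^{-s})$ times its $C^s$ norm (Bagby, Bos and Levenberg, 2002). Taking $s>2C$, we obtain real polynomials $\psi_k$ of degree at most $\eta k$ such that
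\[
b_k\psi_k\to1\ \text{ uniformly on }\Sigma_1,\qquad \psi_k=O(k^C)\ \text{ on }\Sigma.
\]

Choose $0<\epsilon<\min(1,\eta/2)$ such that $|\nu|\{h^2=\tau\}=0$, where $\tau=1/(1+\epsilon)$. Let $m=\lfloor\epsilon k\rfloor$ and
\[
\phi_k(t)=\sum_{l=0}^m\binom{k+l-1}{l}(1-t)^l.
\]
For $t\in[0,1]$, the number $t^k\phi_k(t)$ is the probability of at least $k$ successes in $k+m$ trials with success probability $t$. It lies in $[0,1]$, tends to one if $t>\tau$, and tends to zero if $t<\tau$. Also $0\le\phi_k(t)\le\binom{k+m}{m}\le4^k$.

On $\Sigma\setminus\Sigma_1$ we have $U_k=O(9^{-k})$. Hence $U_k\psi_k\phi_k(h^2)$ is uniformly bounded on $\Sigma$ and converges $|\nu|$-almost everywhere to the indicator of $\{h^2>\tau\}$. For a fixed polynomial $\varphi$ and large $k$, the degree of $\varphi\psi_k\phi_k(h^2)$ is at most $2\eta k$. The hypothesis and dominated convergence give
\[
\int_{\{h^2>\tau\}}u_{j_0}\varphi\de\nu=0.
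\]
Since $\varphi$ is arbitrary and $u_{j_0}\ne0$ almost everywhere, $\nu$ vanishes on the open set $\{h^2>\tau\}$. This set meets $\Sigma$, a contradiction.
\end{proof}

\subsection{Moments of Every Order from a Fixed Sample}

Fix $R>1$ and an integer $n$. Let $\scP$ be the open convex set of real polynomials $P(z)=\sum_{i=0}^nP_iz^i$ with $|P-1|<1/2$ on the disc $|z|\le R$. Consider a real rational function $S$ that vanishes at infinity and has its poles in $|z|\le R-1$. For $P\in\scP$, define
\[
G(S,P)=\exp\Big(\frac1{2\pi\I}\oint_{|z|=R}S(z)\log P(z)\de z\Big),
\]
and let $m_i(S)=\frac1{2\pi\I}\oint z^iS(z)\de z$. If $S=\sum_l\alpha_l/(z-z_l)$, then $G(S,P)=\prod_lP(z_l)^{\alpha_l}$.

Write $S=U/Q$, where $Q=z^r+\sum_{j<r}Q_jz^j$ is real with roots in $|z|\le R-1$, and $\deg U<r$. The fraction need not be in lowest terms. Put
\[
x=\big(Q_0,\dots,Q_{r-1},m_0(S),\dots,m_{r-1}(S)\big).
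\]
The numerator $U$ is the polynomial part of $Q\sum_{i<r}m_i(S)z^{-i-1}$. So $x$ determines $S$, and the resultant
\[
\chi(x,j)=\prod_{z:\,Q(z)=0}\big(U(z)-jQ'(z)\big),
\]
with roots counted with multiplicity, is a real polynomial in $(x,j)$. Let $u_k(x)=\prod_{j=0}^{k-1}\chi(x,j)$.

The next lemma applies to derivatives the Hankel determinants that are familiar from the method of moments (Lindsay, 1989). By an \emph{operator} we mean a polynomial in the $\partial_i=\partial/\partial P_i$ with constant coefficients that do not depend on $U$ or $Q$.

\begin{lemma}
\label{lem:hankel}
Suppose $r\ge1$ and $n\ge2r-1$.
\begin{enumerate}[(a)]
\item There is an operator $H$ with $H^kG(S,P)=u_k(x)\,G(S-kQ'/Q,P)$ for all $k\ge0$.
\item For every polynomial $\varphi$ of degree at most $k/r$, there is an operator $\Lambda$ with $\Lambda G(S,1)=u_k(x)\varphi(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
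(a) Let $H=(-1)^{r(r-1)/2}\det(\partial_{i+j})_{0\le i,j<r}$. Suppose first that $Q$ has distinct roots $z_l$. Then $G=\prod_l\zeta_l^{\alpha_l}$, with $\zeta_l=P(z_l)$ and $\alpha_l=U(z_l)/Q'(z_l)$. On functions of $\zeta$, the derivative $\partial_i$ acts as $\sum_lz_l^i\,\partial/\partial\zeta_l$. By the Vandermonde formula, $H$ acts as $\prod_lQ'(z_l)\,\partial/\partial\zeta_l$. Hence
\[
HG(S,P)=\prod_lU(z_l)\cdot G(S-Q'/Q,P).
\]
Both sides are continuous in the coefficients of $U$ and $Q$, so the identity also holds when roots coincide. Iterating gives (a).

(b) Set $Q_r=1$. For $0\le i<r$, Cauchy's theorem gives
\[
\sum_{j=0}^rQ_j\,\partial_{i+j}G=G\cdot\frac1{2\pi\I}\oint\frac{z^iU(z)}{P(z)}\de z=0.
\]
Multiply this system by the adjugate of the matrix $(\partial_{i+j})_{i,j<r}$. We obtain operators $H_0,\dots,H_{r-1}$ with $H_jG=Q_jHG$. Operators commute, so for $l\le k$,
\begin{equation}
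\label{eq:Qmoments}
H_{j_1}\cdots H_{j_l}H^{k-l}G(S,P)=Q_{j_1}\cdots Q_{j_l}\,u_k(x)\,G(S_k,P),
\end{equation}
where $S_k=S-kQ'/Q$.

It remains to produce the $m_i(S)$. For small $\tau\in\R^r$, let $E_\tau$ be the remainder of $\exp(\sum_{i<r}\tau_iz^i)$ on division by $Q$. Then $\log E_\tau-\sum_i\tau_iz^i$ is divisible by $Q$, so
\[
G(S_k,E_\tau)=\exp\Big(\sum_{i<r}\tau_im_i(S_k)\Big).
\]
The derivative $\partial_\tau^\beta E_\tau$ at $\tau=0$ is the remainder of $z^{\sum i\beta_i}$. Its coefficients are polynomials in the $Q_j$ of degree at most $r|\beta|$. By the chain rule, the monomial $m(S_k)^\beta$ is a combination of the derivatives of $G(S_k,\cdot)$ at $P=1$, with coefficients that are polynomials in the $Q_j$ of degree at most $r|\beta|$.

The same holds for $m(S)^\beta$. Indeed, $m_i(S)=m_i(S_k)+k\,m_i(Q'/Q)$, and the power sum $m_i(Q'/Q)$ is a polynomial in the $Q_j$ of degree at most $r$. Combined with the derivatives of \eqref{eq:Qmoments} at $P=1$, this yields $u_k(x)$ times any monomial in $x$ of degree at most $k/r$.
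\end{proof}

\begin{lemma}
\label{lem:localize}
Let $r,M\ge0$ be integers and $n\ge2r-1$. Let $(S_\theta)$ be a measurable family of rational functions as above, uniformly bounded on $|z|=R$. Suppose each $S_\theta$ has at most $r$ poles, counted with multiplicity, and no simple pole with an integer residue greater than $M$. Let $\scW$ be a countable set of bounded measurable functions, and let $\mu\neq0$ satisfy
\begin{equation}
\label{eq:annihilate}
\int G(S_\theta,P)\,w(\theta)\,\mu(\de\theta)=0\qquad\forall P\in\scP,\ w\in\scW.
\end{equation}
Then some nonzero measure that annihilates $\scW$ is concentrated on a Borel set on which
\[
S_\theta=S_*+N_\theta'/N_\theta.
\]
Here $S_*$ does not depend on $\theta$, and $N_\theta$ is a monic polynomial of degree at most $Mr^2$ whose roots are poles of $S_\theta$. The set can be chosen inside any Borel set on which $\mu$ is concentrated.
\end{lemma}

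\begin{proof}
The last sentence follows by restricting the parameter space to that set. We use induction on $r$. If $r=0$, then $G=1$ and $\mu$ itself will do.

Let $r\ge1$. Write $S_\theta=U_\theta/Q_\theta$, where $Q_\theta$ is the reduced monic denominator times the power of $z$ that makes its degree $r$. The vector $x(\theta)$ is bounded and measurable. Let $j(\theta)$ be the least integer $j\ge0$ with $\chi(x(\theta),j)=0$, and set $j(\theta)=\infty$ if there is none. If $1\le j(\theta)<\infty$, then $U_\theta$ and $Q_\theta$ are coprime and $S_\theta$ has a simple pole with residue $j(\theta)$. So $j(\theta)\le M$ whenever it is finite. We may differentiate \eqref{eq:annihilate} under the integral sign, because $G$ is holomorphic and uniformly bounded for complex $P$ near $\scP$.

\emph{Case 1: The restriction $\mu_\infty$ of $\mu$ to $\{j=\infty\}$ is nonzero.} For $k>M$, the function $u_k(x(\theta))$ vanishes outside this set. By Lemma~\ref{lem:hankel}(b), the image of $w\mu_\infty$ under $x$ satisfies the hypothesis of Lemma~\ref{lem:approx} with $\eta=1/r$. So this image is zero for every $w\in\scW$.

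Write $\mu_\infty=\sigma|\mu_\infty|$ with $\sigma=\pm1$. Disintegrate $|\mu_\infty|$ into probability measures $\rho_x$ on the fibers of $x$. For almost every $x$, we have $\int w\sigma\de\rho_x=0$ for all $w\in\scW$. Such a measure $\sigma\rho_x$ is nonzero, and $S_\theta$ is constant on its fiber. The conclusion holds with $N_\theta=1$.

\emph{Case 2: $j\le M$ almost everywhere.} Let $J$ be the largest value that $j$ takes with positive $|\mu|$-measure. The measure $u_J(x(\theta))\mu$ is nonzero and concentrated on $\{j=J\}$. By Lemma~\ref{lem:hankel}(a), it satisfies \eqref{eq:annihilate} for the family $\widetilde S_\theta=S_\theta-JQ'_\theta/Q_\theta$.

On $\{j=J\}$ the polynomials $U_\theta-JQ_\theta'$ and $Q_\theta$ share a root, so $\widetilde S_\theta$ has at most $r-1$ poles. If $J=0$, the family is unchanged. If $J\ge1$, the roots of $Q_\theta$ are poles of $S_\theta$; multiple poles remain multiple, and residues at simple poles fall by $J$. In both cases the induction hypothesis applies and gives polynomials $\widetilde N_\theta$. Take $N_\theta=\widetilde N_\theta Q_\theta^J$. Its degree is at most $M(r-1)^2+Mr\le Mr^2$.
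\end{proof}

\subsection{Proof of Theorem~\ref{thm:complete}}

Clearly (i) implies (ii), and (ii) implies (iii) by the first fact at the end of Section~\ref{sec:model}. Assume (iii). Write $g=F/c$ and $B=B_0B_1\cdots B_L$.

\emph{Step 1: Restriction to lines.} For $v\in\R^{d'}$, let
\[
S^v_\theta(z)=\frac{\de}{\de z}\log g(v/z,\theta).
\]
This is a real rational function that is $O(z^{-2})$ at infinity. Its nonzero poles satisfy $B(v/z,\theta)=0$. By \eqref{eq:pearson}, there are integers $r\ge1$ and $M$, independent of $v$ and $\theta$, that bound the number of its poles, with multiplicity, and the moduli of its residues. Put $n_0=2r-1$. For any finite set of directions $v$, compactness of $\Theta$ gives a radius $R$ for which these families satisfy the hypotheses of Lemma~\ref{lem:localize}, with polynomials $P$ of degree at most $n_0$.

Expanding the logarithm shows that, for small $s_1,\dots,s_{n_0}$,
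\begin{equation}
\label{eq:sample}
G\Big(S^v_\theta,\prod_j(1-s_jz)\Big)=\prod_jg(s_jv,\theta).
\end{equation}
Suppose a measure $\nu$ annihilates $V^{n_0}$. Applying (T1) to one factor at a time, we see that $c^{n_0}\nu$ annihilates the right side of \eqref{eq:sample}. As the $s_j$ range over distinct small reals, the products $\prod_j(1-s_jz)$ cover an open set of polynomials with constant term one. The function $G(S^v_\theta,P)$ is analytic in $P$, and it is unchanged when $P$ is rescaled because $m_0(S^v_\theta)=0$. Therefore
\begin{equation}
\label{eq:transfer}
\int G(S^v_\theta,P)\,c(\theta)^{n_0}\,\nu(\de\theta)=0\qquad\forall P\in\scP.
\end{equation}

\emph{Step 2: A family of categorical sets.} Let $b=Mr^2$ and $\Delta=b(1+\deg_t B)$. Define
\[
\Phi_{\theta,\theta'}(t)=B(t,\theta)^b\,\frac{g(t,\theta')}{g(t,\theta)}.
\]
Let $C(\theta)$ be the set of $\theta'\in\Theta$ for which $\Phi_{\theta,\theta'}$ is a polynomial of degree at most $\Delta$. The functions $F(\cdot,\theta')$ with $\theta'\in C(\theta)$ lie in a finite-dimensional space. By (T2), $C(\theta)$ is categorical, and by (iii) it is finite.

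For any $v$, the function $\varphi(s)=\Phi_{\theta,\theta'}(sv)$ satisfies an equation $\Lambda_0\varphi'=\Lambda_1\varphi$, with $\Lambda_0(s)=B(sv,\theta)^2B(sv,\theta')^2$ and $\Lambda_1$ a polynomial. The degrees of $\Lambda_0$ and $\Lambda_1$ are bounded by a constant $\Delta'$, and $\Lambda_0(0)=1$. So each Taylor coefficient of $\varphi$ after the first is a linear combination of the preceding $\Delta'+1$. It follows that $\theta'\in C(\theta)$ if, and only if, the homogeneous parts of $\Phi_{\theta,\theta'}$ of degrees $\Delta+1,\dots,\Delta+\Delta'+1$ vanish.

This has two consequences. First, $\{(\theta,\theta'):\theta'\in C(\theta)\}$ is a compact semianalytic set. By Gabrielov's theorem, the fibers of a projection of such a set have a uniformly bounded number of connected components (Bierstone and Milman, 1988, Section 3). So there is an $n_1$ with $|C(\theta)|\le n_1+1$ for all $\theta$.

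Second, choose $v_1,\dots,v_J$ so that no nonzero polynomial of degree at most $\Delta+\Delta'+1$ vanishes at all of them. Then $\theta'\in C(\theta)$ as soon as $s\mapsto\Phi_{\theta,\theta'}(sv_i)$ is a polynomial of degree at most $\Delta$ for each $i$.

\emph{Step 3: $Jn_0+n_1$ observations suffice.} Suppose $\mu\ne0$ annihilates $V^{Jn_0+n_1}$. By $J$ applications of \eqref{eq:transfer}, the nonzero measure $c^{Jn_0}\mu$ annihilates all the functions
\[
w(\theta)\prod_{i=1}^JG(S^{v_i}_\theta,P^{(i)}),\qquad w\in V^{n_1},\ P^{(i)}\in\scP.
\]
Apply Lemma~\ref{lem:localize} to remove the $J$ factors in turn. At each step, $\scW$ consists of the products of $w$ with the factors still to be removed. It is enough to use polynomials with rational coefficients and functions $w$ built from a countable algebra that generates the events, so $\scW$ can be taken countable. We obtain a nonzero measure $\mu'$ that annihilates $V^{n_1}$ and is concentrated on a set $\Theta'$ on which the conclusion of the lemma holds for every $v_i$.

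Take $\theta,\theta'\in\Theta'$ and $v=v_i$. By \eqref{eq:sample},
\[
\frac{g(sv,\theta')}{g(sv,\theta)}=\frac{\prod_{N_{\theta'}(z)=0}(1-sz)}{\prod_{N_\theta(z)=0}(1-sz)}.
\]
Each product has at most $b$ factors, and each nonzero root $z$ of $N_\theta$ satisfies $B(v/z,\theta)=0$. So the denominator divides $B(sv,\theta)^b$, and $\Phi_{\theta,\theta'}(sv)$ is a polynomial of degree at most $\Delta$. By Step 2, $\Theta'\subseteq C(\theta)$, so $\Theta'$ has at most $n_1+1$ points. But $V^{n_1}$ interpolates arbitrary values on such a set. This forces $\mu'=0$, a contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:count}}

Take $v=1$ in Step 1. The poles and residues of $S_\theta$ are those of $\partial_t\log F\de t$ in the coordinate $z=1/t$. So Lemma~\ref{lem:localize} applies with the given $r$, with $M=0$, and with $\scW=\{1\}$. Suppose a nonzero measure annihilates $V^{2r-1}$. By \eqref{eq:transfer} and the lemma, some nonzero measure of total mass zero is concentrated on a set where $S_\theta$ is constant. On that set the functions $F(\cdot,\theta)$ are proportional. By (T2) and identification, the set is a single point, a contradiction. \qed

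\section{Proofs of Section~\ref{sec:local}}
\label{app:local}

\subsection{Notation and Standard Facts}

Let $K$ be the field of fractions of the real-analytic functions on $\Theta$, and $\overline K$ its algebraic closure. Let $D$ be the ring of differential operators $P=\sum_\alpha c_\alpha\partial^\alpha$ with coefficients in $K$. For a nonzero real vector space $U$ of analytic functions, let $I(U)$ be the left ideal of the operators that annihilate $U$.

A \emph{weight} is a vector $\omega\in(0,\infty)^d$. The symbol $\sigma_\omega(P)\in K[\xi]$ is the sum of the nonzero terms $c_\alpha\xi^\alpha$ that maximize $\omega\cdot\alpha$. For a proper left ideal $J$, let $\sigma_\omega(J)$ be the ideal spanned by the symbols of its elements, and let $\Ch_\omega(J)\subseteq\overline K^d$ be the zero set of this ideal. We omit $\omega$ when it equals $(1,\dots,1)$.

We use the following facts. For (F1) and (F3), see Kondratieva et al.\ (1999).
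\begin{enumerate}[(F1)]
\item $D$ is Noetherian. A finitely generated $D$-module has a Hilbert polynomial for the filtration by order, whose degree is the \emph{dimension} of the module ($-\infty$ for the zero module). The dimension of an extension is the larger of the two dimensions. On modules of dimension at most $e$, the \emph{multiplicity} is $e!$ times the coefficient of degree $e$. It is a nonnegative integer, is additive in exact sequences, and vanishes exactly when the dimension is less than $e$.
\item For every weight, $\Ch_\omega(J)$ has the dimension of $D/J$, and each of its irreducible components contains the origin. Indeed, $K[\xi]/\sigma_\omega(J)$ is the graded module of $D/J$ for a filtration comparable to the filtration by order, and the minimal primes of a graded ideal are graded.
\item For every monomial order, $J$ has a finite Gr\"obner basis. The monomials that are not leading monomials of elements of $J$ form a $K$-basis of $D/J$.
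\item The radical of $\sigma(J)$ is closed under the Poisson bracket (Gabber, 1981). In particular, the vector fields whose symbols vanish on $\Ch(J)$ are closed under the Lie bracket.
\end{enumerate}

The operators of order at most $k$ in $I(U)$ are the solutions of a linear system over $K$. So restricting to a connected open subset of $\Theta$ only extends scalars. Neither this nor an analytic change of coordinates affects the dimension of $D/I(U)$, and $\Ch(I(U))$ transforms as a set of covectors.

\subsection{Products and Differential Equations}

For a left ideal $J$, define the left ideal
\[
U*J=\{P\in D:\ P\circ u\in J\ \text{ for all }u\in U\},
\]
where $u$ acts by multiplication. Writing $UU'$ for the span of products, we have $U*I(U')=I(UU')$ and $U*(U'*J)=(UU')*J$.

\begin{lemma}
\label{lem:sum}
For every proper left ideal $J$ and every weight,
\[
\Ch_\omega(I(U))+\Ch_\omega(J)\subseteq\Ch_\omega(U*J).
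\]
\end{lemma}

\begin{proof}
Let $P=\sum c_\alpha\partial^\alpha\in U*J$, and consider the tensor
\[
\sum_\alpha c_\alpha\sum_{\beta\le\alpha}\binom\alpha\beta\,\partial^\beta\otimes\partial^{\alpha-\beta}\ \in\ (D/I(U))\otimes_K(D/J).
\]
By Leibniz's rule, applying its first factor to $u\in U$ gives the class of $P\circ u$, which is zero. Evaluations at elements of $U$ are $K$-linear functionals that separate the points of $D/I(U)$. So the tensor is zero.

The graded space of a tensor product of filtered vector spaces is the tensor product of their graded spaces. The part of highest weight of our tensor is $\sigma_\omega(P)(\xi+\xi')$. It is therefore zero in $(K[\xi]/\sigma_\omega(I(U)))\otimes_K(K[\xi']/\sigma_\omega(J))$, and so it vanishes for $\xi\in\Ch_\omega(I(U))$ and $\xi'\in\Ch_\omega(J)$.
\end{proof}

Let $e_n$ be the dimension of $D/I(V^n)$. Then $0=e_0\le e_1\le\dots\le d$. Define $\kappa=\max_ne_n$.

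The next lemma adapts the covering arguments of additive combinatorics (Tao and Vu, 2006). Discarding the part of lower dimension is analogous to passing to the strong identity component in Cassidy and Singer (2011).

\begin{lemma}
\label{lem:stabilize}
$e_n=\kappa$ for all $n\ge\kappa$.
\end{lemma}

\begin{proof}
It is enough to show that $e_{n+1}=e_n=e$ implies $e_k\le e$ for all $k$.

Let $D/J$ be the quotient of $D/I(V^n)$ by its largest submodule of dimension less than $e$. Then $D/J$ is nonzero, and every nonzero submodule of a finite direct sum of copies of $D/J$ has dimension $e$. The module $D/(V*J)$ is a quotient of $D/I(V^{n+1})$, so it has dimension at most $e$.

Let $X\subseteq V$ be a subspace with finite basis $v_1,\dots,v_s$. The module $M_X=D/(X*J)$ is a quotient of $D/(V*J)$, so its multiplicity is bounded independently of $X$. It also embeds in $(D/J)^s$, through $P\mapsto(P\circ v_i)_i$. Choose $X$ to maximize the multiplicity. For any finite-dimensional $X'$ with $X\subseteq X'\subseteq V$, the kernel of $M_{X'}\to M_X$ has dimension less than $e$. It embeds in a finite sum of copies of $D/J$, so it is zero. Hence $V*J=X*J$.

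Because multiplication is commutative,
\[
V^k*J=V^{k-1}*(X*J)=X*(V^{k-1}*J)=\dots=X^k*J.
\]
The space $X^k$ is finite-dimensional, so $D/(V^k*J)$ embeds in a finite sum of copies of $D/J$ and has dimension at most $e$. Since $0\in\Ch(J)$, Lemma~\ref{lem:sum} gives $\Ch(I(V^k))\subseteq\Ch(V^k*J)$. By (F2), $e_k\le e$.
\end{proof}

From now on, let $W=V^{\max(\kappa,1)}$ and $I=I(W)$. The following argument is patterned on Palatini's lemma for secant varieties.

\begin{lemma}
\label{lem:linear}
In every analytic chart and for every weight, $\Ch_\omega(I)$ is a linear subspace of dimension $\kappa$, defined over $K$.
\end{lemma}

\begin{proof}
Let $Z$ be an irreducible component of dimension $\kappa$, and let $Z'$ be any component. The closure of $Z+Z'$ is irreducible, and it contains $Z$ because $0\in Z'$. By Lemma~\ref{lem:sum} it lies in $\Ch_\omega(I(W^2))$, which has dimension $\kappa$. So it equals $Z$. Since $0\in Z$, we get $Z'\subseteq Z$. Thus $\Ch_\omega(I)=Z$ and $Z+Z\subseteq Z$.

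An algebraic set that contains all positive integer multiples of a point contains the line through it. So $Z$ is a linear subspace. It is invariant under the Galois group of $\overline K$ over $K$, and hence it is defined over $K$.
\end{proof}

The vanishing of a symbol on $\Ch(J)$ does not in general give an ordinary differential equation; the heat equation is a counterexample. For the ideal $I$ it does, because Lemma~\ref{lem:linear} holds for every weight. We vary the weight as in the theory of Gr\"obner fans (Assi, Castro-Jim\'enez and Granger, 2000).

\begin{lemma}
\label{lem:ode}
In an analytic chart, suppose $\xi_1$ vanishes on $\Ch(I)$. Then $I$ contains a nonzero operator of the form $\sum_jc_j\partial_1^j$.
\end{lemma}

\begin{proof}
For $\rho\ge1$, write $\Ch_\rho$ for $\Ch_\omega(I)$ with $\omega=(1,\rho,\dots,\rho)$. Call $\rho$ \emph{good} if, for some $k$, the ideal $I$ contains $\partial_1^k$ plus terms of weight less than $k$. By the Nullstellensatz, $\rho$ is good exactly when $\xi_1$ vanishes on $\Ch_\rho$. So $1$ is good. An operator that works for $\rho$ also works for smaller and for slightly larger values. The good values therefore form an interval $[1,\rho^*)$, with $1<\rho^*\le\infty$.

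Let $\prec_\rho$ order monomials by weight, then by the exponent of $\partial_1$, then lexicographically. Let $\prec_\infty$ order them by total degree in $\partial_2,\dots,\partial_d$, with the same tie-breaking. On any finite set of monomials, $\prec_\rho$ agrees with $\prec_{\rho^*}$ once $\rho<\rho^*$ is close enough to $\rho^*$. Choose such a $\rho$ for the monomials that occur in a Gr\"obner basis of $I$ for $\prec_{\rho^*}$. Then every leading monomial of $I$ for $\prec_{\rho^*}$ is a leading monomial for $\prec_\rho$. By (F3), the complements of the two sets of leading monomials are both bases of $D/I$, so the two sets are equal.

Since $\rho$ is good, it follows that some $P\in I$ has leading monomial $\partial_1^k$ for $\prec_{\rho^*}$. If $\rho^*=\infty$, then $P$ involves only $\partial_1$, and we are done.

Suppose $\rho^*<\infty$. The symbol of $P$ for this weight does not vanish at $(1,0,\dots,0)$, so this point is not in $\Ch_{\rho^*}$. By Lemma~\ref{lem:linear}, some linear form with a nonzero coefficient on $\xi_1$ vanishes on $\Ch_{\rho^*}$. The ideal of $\Ch_{\rho^*}$ is graded, and $\xi_1$ is the only variable of weight one. Hence $\xi_1$ itself vanishes on $\Ch_{\rho^*}$. Then $\rho^*$ is good, a contradiction.
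\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

By Lemma~\ref{lem:linear}, after clearing denominators, $\Ch(I)$ has a basis of $\kappa$ analytic covector fields, and its annihilator has a basis of $d-\kappa$ analytic vector fields. Let $\Theta^\circ$ be the set on which both families are pointwise independent. Its complement is the zero set of a nonzero analytic function, hence closed and null. For $\theta\in\Theta^\circ$, let $T_\theta$ be the span of the vector fields. The covector fields span its annihilator $T_\theta^\perp$. By (F4) and the Frobenius theorem, the spaces $T_\theta$ are tangent to an analytic foliation of codimension $\kappa$.

\emph{Part (i).} Take a box with coordinates $(a,b)\in\R^{d-\kappa}\times\R^\kappa$ in which the leaves are given by fixing $b$. By Lemma~\ref{lem:ode}, for each $i$ the space $W$ satisfies an ordinary differential equation in $a_i$, of some order $k_i$, with analytic coefficients. For a dense set of values of $b$, there is a point $(a,b)$ at which all the leading coefficients are nonzero. At such a point, every derivative $\partial_a^\alpha w$ of a function $w\in W$ is determined linearly by those with $\alpha_i<k_i$ for all $i$. By analyticity, $W$ has dimension at most $m=\prod_ik_i$ on the slice through $b$.

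This says that the determinants $\det(w_i(a^j,b))$ of size $m+1$ vanish, so it extends to all $b$ by continuity. An analytic function that vanishes on a slice vanishes on the whole leaf. Since $V\subseteq W$, every leaf is categorical.

\emph{Part (ii).} If $\kappa=0$, the derivative of $\gamma$ at $\theta_0$ is zero and there is nothing to prove. Let $\kappa\ge1$, so that $W=V^\kappa$.

For each $k$, the matrix $(\partial^\alpha w)_{|\alpha|\le k,\,w\in W}$ attains its maximal rank outside the zero set of a nonzero minor. Let $\theta_0\in\Theta^\circ$ lie outside these countably many null sets. By Cramer's rule, the linear relations satisfied by the vectors $(\partial^\alpha w(\theta_0))_{|\alpha|\le k}$, $w\in W$, are spanned by the values at $\theta_0$ of operators in $I$ of order at most $k$ with analytic coefficients.

Let $\xi\in T_{\theta_0}^\perp$. The part of order $k$ of each such operator vanishes at $\xi$, so the polynomial $(\xi\cdot(\theta-\theta_0))^k$ satisfies all the relations. Hence some $w\in W$ satisfies
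\begin{equation}
\label{eq:jet}
w(\theta_0+h)=(\xi\cdot h)^k+O(|h|^{k+1}).
\end{equation}

Take $\kappa$-indistinguishable pairs $p_\varepsilon,q_\varepsilon$ supported within distance $\varepsilon$ of $\theta_0$, along a sequence $\varepsilon\to0$. On a subsequence, the distributions of $h=(\theta-\theta_0)/\varepsilon$ converge to limits $\bar p$ and $\bar q$ on the unit ball. By \eqref{eq:jet}, $\xi\cdot h$ has the same moments under $\bar p$ and $\bar q$ for every $\xi\in T_{\theta_0}^\perp$. The rows of the derivative $L$ of $\gamma$ at $\theta_0$ lie in $T_{\theta_0}^\perp$. By the Cram\'er--Wold theorem, $L_*\bar p=L_*\bar q$. So $\varepsilon^{-1}\mathrm W(\gamma_*p_\varepsilon,\gamma_*q_\varepsilon)\to0$ along the subsequence. As the sequence was arbitrary, (ii) follows.

\emph{Part (iii).} There is a unit-speed curve $\theta(s)$ in the leaf, with $\theta(0)=\theta_0$, along which $\gamma$ has a nonzero derivative at $s=0$. Fix $n$. By (i), $V^n$ has some finite dimension $m$ on this curve. The points $\theta(i\varepsilon/m)$, $i=0,\dots,m$, therefore carry two $n$-indistinguishable beliefs with disjoint supports. For small $\varepsilon$, the images of these points under $\gamma$ are separated by a fixed positive multiple of $\varepsilon$. So the Wasserstein distance between the two distributions of $\gamma$ is not $o(\varepsilon)$. \qed

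\subsection{Proof of Corollary~\ref{cor:dichotomy}}

If $\kappa<d$, then (b) follows from part (i) of the theorem and the argument for part (iii), which applies to any regular categorical curve.

If $\kappa=d$, then $\Ch(I(V^d))$ is the whole space, so $I(V^d)=0$. Whenever $I(V^n)=0$, the argument for part (ii) shows that, at almost every point, $V^n$ is free and $n$ observations locally elicit the full belief.

Conversely, let $P\in I(V^n)$ be nonzero, of order $k$, with analytic coefficients. At almost every $\theta_0$ its symbol is nonzero. Let $\varphi\ne0$ be a smooth function supported in the unit ball, and let $P^*$ be the formal adjoint of $P$. The measure with density $\varepsilon^{k-d}P^*[\varphi((\theta-\theta_0)/\varepsilon)]$ annihilates $V^n$. After rescaling to the unit ball, its density converges uniformly to $\sigma(P)(\theta_0,-\partial)\varphi$, which is nonzero. Its normalized positive and negative parts are thus $n$-indistinguishable beliefs at a distance of order $\varepsilon$.

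Finally, if finite mixtures are identifiable, the distributions $\pi(\cdot|\theta)$ are linearly independent, which excludes (b). \qed

\subsection{Proof of Corollary~\ref{cor:global}}

Let $V^d$ be free at $\theta_0$, and write $h=\theta-\theta_0$. For each $\alpha$ with $|\alpha|=k$, choose $w_\alpha\in V^d$ with $w_\alpha=h^\alpha+O(|h|^{k+1})$. Then $\sum_\alpha w_\alpha^2$ is comparable to $|h|^{2k}$ on a neighborhood of $\theta_0$.

Let $\theta_1\in\Theta_c$ lie outside this neighborhood. By identification, some $v\in V$ has $v(\theta_0)=1$ and $v(\theta_1)=0$. Choose $w\in V^d$ with the same Taylor polynomial of order $k$ as $1/v$ at $\theta_0$. The function $1-vw\in V^{d+1}$ is $O(|h|^k)$ and equals one at $\theta_1$. By compactness, adding finitely many squares of such functions to $\sum_\alpha w_\alpha^2$ gives a function $u\in V^{2d+2}$ with
\[
C_1|h|^{2k}\le u\le C_2|h|^{2k}\quad\text{on }\Theta_c,
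\]
for positive constants $C_1$ and $C_2$. Since $\E_p[u]=\E_q[u]$, we get $\E_q|h|^{2k}\le(C_2/C_1)\E_p|h|^{2k}$.

Finally, choose $w\in V^d$ with $|\varphi-w|\le C_3|h|^{2k}$ on $\Theta_c$. As $\E_p[w]=\E_q[w]$,
\[
|\E_p[\varphi]-\E_q[\varphi]|\le C_3(1+C_2/C_1)\,\E_p|h|^{2k},
\]
which is the claimed bound. \qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Assi, A., F.~J. Castro-Jim\'enez, and M.~Granger (2000). The Gr\"obner fan of an $A_n$-module. \emph{Journal of Pure and Applied Algebra} 150, 27--39.

Azrieli, Y., C.~Chambers, P.~J. Healy, and N.~S. Lambert (2025). Elicitability. arXiv:2510.00879.

Bagby, T., L.~Bos, and N.~Levenberg (2002). Multivariate simultaneous approximation. \emph{Constructive Approximation} 18, 569--577.

Barndorff-Nielsen, O. (1965). Identifiability of mixtures of exponential families. \emph{Journal of Mathematical Analysis and Applications} 12, 115--121.

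Bierstone, E. and P.~D. Milman (1988). Semianalytic and subanalytic sets. \emph{Publications Math\'ematiques de l'IH\'ES} 67, 5--42.

Bonhomme, S., K.~Jochmans, and M.~Weidner (2024). A Neyman-orthogonalization approach to the incidental parameter problem in likelihood models. arXiv:2412.10304.

Bruni, C. and G.~Koch (1985). Identifiability of continuous mixtures of unknown Gaussian distributions. \emph{Annals of Probability} 13, 1341--1357.

Casalaina-Martin, S., R.~Frongillo, T.~Morgan, and B.~Waggoner (2017). Multi-observation elicitation. In \emph{Proceedings of the 30th Conference on Learning Theory}.

Cassidy, P.~J. and M.~F. Singer (2011). A Jordan--H\"older theorem for differential algebraic groups. \emph{Journal of Algebra} 328, 190--217.

Clarkson, J.~A. and P.~Erd\H{o}s (1943). Approximation by polynomials. \emph{Duke Mathematical Journal} 10, 5--11.

Gabber, O. (1981). The integrability of the characteristic variety. \emph{American Journal of Mathematics} 103, 445--468.

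Ho, N. and X.~Nguyen (2016). Convergence rates of parameter estimation for some weakly identifiable finite mixtures. \emph{Annals of Statistics} 44, 2726--2755.

Holzmann, H., A.~Munk, and T.~Gneiting (2006). Identifiability of finite mixtures of elliptical distributions. \emph{Scandinavian Journal of Statistics} 33, 753--763.

Hu, Y. and S.~M. Schennach (2008). Instrumental variable treatment of nonclassical measurement error models. \emph{Econometrica} 76, 195--216.

Kondratieva, M.~V., A.~B. Levin, A.~V. Mikhalev, and E.~V. Pankratiev (1999). \emph{Differential and Difference Dimension Polynomials}. Kluwer.

Le, D., N.~Bariletto, A.~Rinaldo, and N.~Ho (2026). Partial differential equation barriers to identifiability in infinite mixture models. arXiv:2608.08597.

Lindsay, B.~G. (1989). Moment matrices: Applications in mixtures. \emph{Annals of Statistics} 17, 722--740.

Lorentz, G.~G. (1977). Approximation by incomplete polynomials (problems and results). In E.~B. Saff and R.~S. Varga (Eds.), \emph{Pad\'e and Rational Approximation}. Academic Press.

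Nguyen, N.~N. and X.~Nguyen (2026). Identifiability of infinite location-scale Gaussian mixtures. arXiv:2611.29836.

Tao, T. and V.~Vu (2006). \emph{Additive Combinatorics}. Cambridge University Press.

Teicher, H. (1960). On the mixture of distributions. \emph{Annals of Mathematical Statistics} 31, 55--73.

Teicher, H. (1961). Identifiability of mixtures. \emph{Annals of Mathematical Statistics} 32, 244--248.

Vandermeulen, R.~A. and C.~D. Scott (2019). An operator theoretic approach to nonparametric mixture models. \emph{Annals of Statistics} 47, 2704--2733.

Wei, Y. and X.~Nguyen (2022). Convergence of de Finetti's mixing measure in latent structure models for observed exchangeable sequences. \emph{Annals of Statistics} 50, 1859--1889.

\endgroup

\end{document}
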